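\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\g}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dl}{\Delta}
\newcommand{\ft}{\widehat}
\newcommand{\dt}{\partial_t}
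\newcommand{\dx}{\partial_x}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\noi}{\noindent}

\begin{document}

\title[Sharp unconditional uniqueness for the modulated KdV]
{The sharp irregularity threshold for unconditional uniqueness of the periodic modulated KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Korteweg-de Vries equation (KdV) on the circle, with the dispersion modulated by a $(\rho,\g)$-irregular function, $\frac12<\g<1$. Gubinelli, Li, Li, and Oh proved that it is unconditionally well-posed in $L^2(\T)$ when $\rho>\frac54$. We show that this holds, globally in time, for all $\rho\ge\frac12$. In particular, it holds for a fractional Brownian modulation of any Hurst index. The condition is optimal: for each $\rho<\frac12$, we construct a $(\rho,\g)$-irregular modulation and two different solutions in $C(\R_+;L^2(\T))$ with the same initial data. More generally, for $0\le s<\frac12$, unconditional well-posedness in $H^s(\T)$ holds for every $(\rho,\g)$-irregular modulation if and only if $\rho\ge\frac12-\frac{\g s}{2+\g}$.
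\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The modulated KdV equation}

This paper concerns uniqueness for the modulated Korteweg-de Vries equation (KdV) on $\T=\R/(2\pi\Z)$:
\begin{equation}
\dt u+\dx^3u\cdot\dt w=\dx u^2,\qquad u|_{t=0}=u_0.
\label{kdv}
\end{equation}
The modulation $w$ is a continuous real function of time with $w(0)=0$. Throughout, data and solutions are real-valued and have spatial mean zero.

Following \cite{CG,CGLLO}, we interpret \eqref{kdv} through the modulated interaction representation $\uu(t)=e^{w(t)\dx^3}u(t)$. Let $\Z_*=\Z\setminus\{0\}$. For a bounded function $m$ on $\R$, define
\begin{equation*}
\ft{B[m](f,g)}(n)=in\sum_{\substack{n_1,n_2\in\Z_*\\ n=n_1+n_2}}m(-3nn_1n_2)\ft f(n_1)\ft g(n_2),
\end{equation*}
and put $e_t(\xi)=e^{i\xi w(t)}$. The Duhamel formulation of \eqref{kdv} then reads
\begin{equation}
\uu(t)-\uu(r)=\int_r^tB[e_{t'}](\uu(t'),\uu(t'))\,dt'.
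\label{mild}
\end{equation}
We call $u$ (or $\uu$) a \emph{solution} on a compact interval $J$ if it is bounded in $L^2(\T)$ and each Fourier coefficient of \eqref{mild} holds for all $r,t\in J$. This makes sense because the $n$th coefficient of the integrand is at most $|n|\|\uu(t')\|_{L^2}^2$.

We say that \eqref{kdv} is \emph{unconditionally locally well-posed} in $H^s(\T)$ if each $u_0\in H^s(\T)$ gives rise to a solution in $C([0,\tau];H^s(\T))$, with $\tau=\tau(\|u_0\|_{H^s})>0$, which depends continuously on $u_0$ and is the only solution in that class.

\subsection{Irregular modulations and earlier results}

For a function $m$ on $\R$, we write
\[
\|m\|_\rho=\sup_{\xi\in\R}\jb\xi^\rho|m(\xi)|.
\]
The following notion is due to Catellier and Gubinelli \cite{CaG}.

\begin{definition}
Let $\rho>0$ and $0<\g<1$, and set $\Phi^w_{t,r}(\xi)=\int_r^te^{i\xi w(t')}dt'$. A continuous function $w$ is \emph{$(\rho,\g)$-irregular} on $[0,T]$ if
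\[
\|\Phi^w\|_{\mathcal W^{\rho,\g}_T}:=\sup_{0\le r<t\le T}(t-r)^{-\g}\|\Phi^w_{t,r}\|_\rho<\infty.
\]
It is $(\rho,\g)$-irregular on $\R_+$ if this holds for every $T$.
\end{definition}

\begin{oldtheorem}[\cite{CaG}]\label{THM:A}
Let $0<H<1$ and $0<\rho<\frac1{2H}$. For some $\g\in(\frac12,1)$, almost every path of a fractional Brownian motion of Hurst index $H$ is $(\rho,\g)$-irregular on $\R_+$.
\end{oldtheorem}

Chouk, Gubinelli, Li, Li, and Oh \cite{CGLLO} solved \eqref{mild} by nonlinear Young integration. For $s\ge0$, their local result is as follows.

\begin{oldtheorem}[{\cite[Theorem 1.3\,(i)]{CGLLO}}]\label{THM:B}
Let $w$ be $(\rho,\g)$-irregular on $[0,T]$ with $\rho\ge\frac12$ and $\frac12<\g<1$. Let $s\ge0$ with $s+\rho>\frac12$. For each $u_0\in H^s(\T)$, there is a solution with $\uu\in C^\g([0,\tau];H^s(\T))$, unique in this class. The time $\tau\in(0,T]$ is bounded below in terms of $\|u_0\|_{H^s}$ and $\|\Phi^w\|_{\mathcal W^{\rho,\g}_T}$.
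\end{oldtheorem}

For $\rho>\frac12$, the theory in \cite{CGLLO} is global in time and reaches negative Sobolev spaces. See also Robert \cite{Rob} and Greco, Gubinelli, Liu, and Oh \cite{GGLO}. For \eqref{kdv}, all these works need $\rho\ge\frac12$, exclude the endpoint $(s,\rho)=(0,\frac12)$, and obtain uniqueness in an auxiliary class. Unconditional uniqueness was first established by Gubinelli, Li, Li, and Oh through a normal form reduction.

\begin{oldtheorem}[{\cite[Theorem 1.4]{GLLO}}]\label{THM:C}
Let $w$ be $(\rho,\g)$-irregular with $\rho>\frac54$ and $\frac12<\g<1$, and let $s\ge0$. Then \eqref{kdv} is unconditionally well-posed in $H^s(\T)$. Moreover, $\uu-u_0$ is continuous with values in $H^{s_0}(\T)$ for every $s_0<s+2\rho-\frac52$.
\end{oldtheorem}

For a fractional Brownian motion, Theorem \ref{THM:C} requires $H<\frac25$. As noted in \cite[Remark 1.6]{GLLO}, the trilinear estimate behind it is false for $\rho<1$, so that method does not reach Brownian motion.

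\subsection{Main results}

The relevant regularity threshold turns out to be
\begin{equation*}
s_c=s_c(\rho,\g)=\max(1-2\rho,0)\Big(\frac12+\frac1\g\Big).
\end{equation*}

\begin{theorem}\label{THM:1}
Let $\frac12<\g<1$ and $\rho>\frac{1-\g}2$, and let $w$ be $(\rho,\g)$-irregular on $[0,T]$.

\smallskip\noi
\textup{(i) (unconditional well-posedness).} Two solutions in $L^\infty([0,\tau];H^{s_c}(\T))$, $0<\tau\le T$, with the same initial data coincide. For every $s\ge s_c$, the equation \eqref{kdv} is unconditionally locally well-posed in $H^s(\T)$.

\smallskip\noi
\textup{(ii) (global well-posedness).} If $\rho\ge\frac12$, then for every $s\ge0$ the equation \eqref{kdv} is unconditionally well-posed in $H^s(\T)$ on the whole interval $[0,T]$, and the $L^2$-norm is conserved.

\smallskip\noi
\textup{(iii) (nonlinear smoothing).} If $\rho>\frac12$, $s\ge0$, and $u_0\in H^s(\T)$, then
\[
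\uu-u_0\in C^\g([0,T];H^{s+2\rho-1}(\T)).
\]
\end{theorem}

Below $s_c$, uniqueness itself can fail.

\begin{theorem}[non-uniqueness]\label{THM:2}
Let $\frac12<\g<1$, $0<\rho<\frac12$, and $0\le s<\min(s_c,\frac12)$. There exist a function $w$, which is $(\rho,\g)$-irregular on $\R_+$, and $u_0\in H^s(\T)$ such that \eqref{kdv} has two solutions in $C(\R_+;H^s(\T))$ which do not agree on any interval $[0,\tau]$, $\tau>0$. Both solutions conserve the $L^2$-norm.
\end{theorem}

Together, the two theorems identify the optimal hypothesis in Theorem \ref{THM:C}.

\begin{corollary}\label{COR:1}
Let $\frac12<\g<1$, $\rho>0$, and $0\le s<\frac12$. The modulated KdV \eqref{kdv} is unconditionally locally well-posed in $H^s(\T)$ for every $(\rho,\g)$-irregular modulation if and only if
\begin{equation}
\rho\ge\frac12-\frac{\g s}{2+\g}.
\label{sharp}
\end{equation}
In $L^2(\T)$, the necessary and sufficient condition is $\rho\ge\frac12$.
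\end{corollary}

Indeed, \eqref{sharp} is equivalent to $s\ge s_c$, and it implies $\rho>\frac13>\frac{1-\g}2$. From Theorem~\ref{THM:A} we also obtain the following.

\begin{corollary}
Let $w$ be a fractional Brownian motion of any Hurst index $0<H<1$. Almost surely, \eqref{kdv} is unconditionally globally well-posed in $H^s(\T)$ for all $s\ge0$.
\end{corollary}

\begin{remark}
(i) For $\rho<\frac12$ and for $(s,\rho)=(0,\frac12)$, even the existence statement in Theorem \ref{THM:1} lies outside the range of \cite{CGLLO,Rob,GGLO}. The gain of $2\rho-1$ derivatives in Part (iii) is known for the solutions constructed in \cite{CGLLO}. Our contribution there is that it holds for every solution.

\smallskip\noi
(ii) We do not know whether $s_c$ is optimal when $s_c>\frac12$. Also, Corollary \ref{COR:1} concerns the whole class of $(\rho,\g)$-irregular modulations, and a particular member may behave better. For example, $w(t)=t$ is only $(1-\g,\g)$-irregular, while the unmodulated KdV is unconditionally well-posed in $L^2(\T)$ by Babin, Ilyin, and Titi \cite{BIT}.

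\smallskip\noi
(iii) Non-unique solutions of the unmodulated KdV were constructed in \cite{Christ,GMPR}. They lie below $L^2(\T)$, where the nonlinearity needs a generalized interpretation. In Theorem \ref{THM:2}, $u^2$ belongs to $C(\R_+;L^1(\T))$.
\end{remark}

\subsection{Outline of the proofs}

We first explain heuristically where $s_c$ comes from. Let $\rho<\frac12$. During a time $h$, the lowest frequencies can change the part of $\uu$ at frequency $N$ by a relative amount $h^\g N^{1-2\rho}$. This part is therefore essentially constant only on intervals of length $N^{-\be}$, where $\be=\frac{1-2\rho}\g$. On one such interval, the interactions among three frequencies of size $N$ have a relative effect $N^{-\be\g}N^{\frac32-3\rho-s}$. Adding up $N^\be$ intervals gives $N^{s_c-s}$.

In Section \ref{SEC:3}, we show that every solution automatically has the temporal regularity suggested by this picture. We then evaluate energy increments by Young integration on the time scale $N^{-\be}$. At $(s,\rho)=(0,\frac12)$, the growth rate of the difference of two solutions at frequency $N$ is only bounded by $(\log N)^{(1-\g)/\g}$. This is $o(\log N)$, which is enough for an argument in the spirit of Yudovich \cite{Yud}. Frequency-dependent time scales go back to Koch and Tzvetkov \cite{KTz} and Ionescu, Kenig, and Tataru \cite{IKT}, and Robert \cite{Rob} used them for modulated equations with a resonant term. Recovering temporal regularity from the equation in order to prove unconditional uniqueness is an idea found in Zhou \cite{Zhou} and Molinet and Vento \cite{MV}. We also use Tao's frequency envelopes \cite{Tao1}.

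Theorem \ref{THM:2} is proved in Section \ref{SEC:4}. If $w$ oscillates very fast, $e_t$ may be replaced in \eqref{mild} by the characteristic function $m_t$ of a probability measure, which we regard as a control. This is the chattering principle of control theory \cite{Gam}. Using prime numbers, we find many triads $(a,b,a+b)$ which are determined by the product $ab(a+b)$, and which can therefore be switched on individually. With them we write down a solution in which odd frequencies arrive from infinity, although the initial data contain only even frequencies. Translation by $\pi$ gives a second solution. Non-uniqueness coming from infinitely high frequencies is known for dyadic models \cite{FK,Pal}, and non-uniqueness through symmetry breaking appears, for instance, in \cite{Vis}. Designed systems of ODEs were realized by a choice of frequencies in \cite{CKSTT}, and inside an averaged equation in \cite{Tao2}.

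\section{Notations and preliminary tools}

We use the normalized measure on $\T$. The symbols $\les$, $\sim$, and $\ll$ have their usual meaning. The letters $N,N_j,R$ denote dyadic numbers $\ge1$. We write $P_N$, $P_{\ge N}$, and $P_{<N}$ for the Fourier projections onto $N\le|n|<2N$, $|n|\ge N$, and $|n|<N$. Given three dyadic numbers, $N_{\min}$ and $N_{\max}$ are the smallest and the largest. In a non-trivial interaction, the two largest are comparable. For a function $f$ from a time interval to a Banach space, $\|f\|_\infty$ is its supremum norm and $[f]$ is its $\frac12$-H\"older seminorm.

The next lemma is a form of the bilinear estimate in \cite[Proposition 4.1]{CGLLO}.

\begin{lemma}\label{LEM:bi}
\textup{(i)} For $\rho>0$, we have
\[
\sum_{n_1+n_2+n_3=0}|m(3n_1n_2n_3)|\prod_{j=1}^3|\ft{P_{N_j}f_j}(n_j)|
\les\|m\|_\rho N_{\min}^{\frac12-\rho}N_{\max}^{-2\rho}\prod_{j=1}^3\|P_{N_j}f_j\|_{L^2}.
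\]
\textup{(ii)} If $\rho\ge\frac12$, $s\ge0$, and $s+\rho>\frac12$, then
$\|B[m](f,g)\|_{H^{s+2\rho-1}}\les\|m\|_\rho\|f\|_{H^s}\|g\|_{H^s}$.
\end{lemma}

\begin{proof}
Part (i) follows from $|n_1n_2n_3|\sim N_{\min}N_{\max}^2$ and the Cauchy-Schwarz inequality. For (ii), we may assume $|n_1|\le|n_2|$. Then $|n|^{s+2\rho}|nn_1n_2|^{-\rho}\les|n_1|^{-\rho}|n_2|^s$. We conclude by Young's convolution inequality, since $\sum|n_1|^{-\rho}|\ft f(n_1)|\les\|f\|_{H^s}$.
\end{proof}

\begin{lemma}\label{LEM:Y}
Let $\frac12<\g<1$. For $r\le t$ in a compact interval, let $X_{t,r}$ be $k$-linear maps between Banach spaces such that $X_{t,r}=X_{t,t'}+X_{t',r}$ for $r\le t'\le t$ and $\|X_{t,r}\|\le A(t-r)^\g$. If $f_1,\dots,f_k$ are $\frac12$-H\"older continuous, the Riemann sums $\sum_iX_{t_{i+1},t_i}(f_1(t_i),\dots,f_k(t_i))$ over $[r,t]$ converge to a limit $\mathcal I_{t,r}$. With $h=t-r$, we have, for every $\ld>0$,
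\[
\|\mathcal I_{t,r}\|\les A(h^\g+h\ld^{1-\g})\sum_{j=1}^k\big(\|f_j\|_\infty+\ld^{-\frac12}[f_j]\big)\prod_{i\ne j}\|f_i\|_\infty.
\]
\end{lemma}

\begin{proof}
The classical estimate for Young integrals \cite{Young,Gub} gives the convergence and
\[
\|\mathcal I_{t,r}-X_{t,r}(f_1(r),\dots,f_k(r))\|\les Ah^{\g+\frac12}\sum_j[f_j]\prod_{i\ne j}\|f_i\|_\infty.
\]
This proves the claim for $h\le\ld^{-1}$. Otherwise, we split $[r,t]$ into at most $2h\ld$ intervals of length at most $\ld^{-1}$.
\end{proof}

In our applications, $X_{t,r}$ is built from a multiplier $\int_r^tm_{t'}dt'$ with $m_{t'}$ uniformly bounded. A Riemann sum is then the corresponding time integral with each $f_j$ replaced by a step function. Hence $\mathcal I_{t,r}$ agrees with the Lebesgue integral on every Fourier mode. For the same reason, the Young solutions in Theorem \ref{THM:B} are solutions in our sense.

\section{Unconditional well-posedness}\label{SEC:3}

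Irregularity is preserved when $\rho$ is lowered. Except in the proof of Theorem \ref{THM:1}\,(iii), we therefore assume $\frac{1-\g}2<\rho\le\frac12$. Constants in this section may depend on $\rho,\g,s,T$, and $\|\Phi^w\|_{\mathcal W^{\rho,\g}_T}$. Set
\[
\eta=\tfrac12-\rho,\qquad\be=\tfrac{2\eta}\g\in[0,1),\qquad\kappa=\g-\tfrac12\in(0,\tfrac12),
\]
so that $s_c=\eta+\be\ge2\eta$. Let $L_N=1$ if $\rho<\frac12$ and $L_N=\log_2(2N)$ if $\rho=\frac12$. In both cases, $\sum_{N_1\les N}N_1^{-\be}\les L_N$. For a constant $\Lambda\ge1$ chosen below and a function $f$ on a compact interval $J\subset[0,T]$, define
\[
\ld_N=\Lambda N^\be L_N^{1/\g},\qquad
|f|_N=\sup_{t\in J}\|P_Nf(t)\|_{L^2},\qquad
\|f\|_{(N)}=|f|_N+\ld_N^{-\frac12}[P_Nf],
\]
where the H\"older seminorm is taken on $J$ with values in $L^2(\T)$.

A \emph{Galerkin solution} is a solution of the ODE $\dt\uu=P_{<R}B[e_t](\uu,\uu)$ with $\uu=P_{<R}\uu$. For an even real function $\chi$, symmetrization gives
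\begin{equation}
\frac d{dt}\sum_n\chi(n)|\ft\uu(n)|^2=-\frac{2i}3\sum_{n_1+n_2+n_3=0}\Big(\sum_{j=1}^3n_j\chi(n_j)\Big)e_t(3n_1n_2n_3)\prod_{j=1}^3\ft\uu(n_j).
\label{en1}
\end{equation}
Taking $\chi=1$, we see that Galerkin solutions conserve the $L^2$-norm and exist on $[0,T]$.

\subsection{Temporal regularity of arbitrary solutions}

\begin{lemma}\label{LEM:time}
Given $M>0$ and $s\ge s_c$, there is $\Lambda\ge1$ such that the following hold on every compact interval $J\subset[0,T]$.

\smallskip\noi
\textup{(i)} Let $\uu$ be a solution or a Galerkin solution with $\|\uu\|_{L^\infty(J;H^{s_c})}\le M$. Then
\begin{equation}
\|\uu\|_{(N)}\le6MN^{-s_c}.
\label{time1}
\end{equation}
If in addition $\sup_J\|P_{\ge N}\uu\|_{L^2}\le c_N$ for a positive sequence with $2^{-s-1}c_N\le c_{2N}\le c_N$, then $\|\uu\|_{(N)}\le6c_N$.

\smallskip\noi
\textup{(ii)} If $\vv$ is the difference of two solutions bounded by $M$ in $L^\infty(J;H^{s_c})$, then
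\[
\sup_NN^{-\kappa}\|\vv\|_{(N)}\le6\sup_NN^{-\kappa}|\vv|_N.
\]
\end{lemma}

\begin{proof}
Suppose that $\dt\vv=B[e_t](\zz,\vv)$, possibly with $P_{<R}$ on the right-hand side. An increment of $P_N\vv$ over a time $h\ge\ld_N^{-1}$ contributes at most $2|\vv|_N$ to $\ld_N^{-1/2}[P_N\vv]$. For $h\le\ld_N^{-1}$, we decompose $\zz$ and $\vv$ dyadically and apply Lemma \ref{LEM:bi}\,(i) and Lemma \ref{LEM:Y} with $\ld=\ld_{N_{\max}}$. Here $N_{\min}$ and $N_{\max}$ refer to $N,N_1,N_2$. We have
\begin{equation}
\ld_N\le\ld_{2N}\le4\ld_N,\qquad\ld_N^\g\ge\Lambda^\g N^{1-2\rho}L_N.
\label{ld}
\end{equation}
Since $2-2\g-2\rho=2\eta-2\kappa$, this gives
\[
NN_{\min}^\eta N_{\max}^{-2\rho}\,\frac{h^\g+h\ld_{N_{\max}}^{1-\g}}{(h\ld_N)^{1/2}}
\le\frac{2NN_{\min}^\eta}{N_{\max}^{2\rho}\ld_N^\g}\Big(\frac{\ld_{N_{\max}}}{\ld_N}\Big)^{1-\g}
\le\frac{2N_{\min}^\eta}{\Lambda^\g L_N}\Big(\frac{N_{\max}}N\Big)^{2\eta-2\kappa}.
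\]
Summing over the non-trivial interactions, we obtain
\begin{equation}
\|\vv\|_{(N)}\le3|\vv|_N+\frac C{\Lambda^\g L_N}\sum_{N_1,N_2}N_{\min}^\eta\Big(\frac{N_{\max}}N\Big)^{2\eta-2\kappa}
\big(\|\zz\|_{(N_1)}|\vv|_{N_2}+|\zz|_{N_1}\|\vv\|_{(N_2)}\big).
\label{time2}
\end{equation}
The only property of $\ld_N$ used here is \eqref{ld}.

\smallskip\noi
(i) The bound \eqref{time1} is the case $c_N=MN^{-s_c}$ of the second claim. We run the following argument first for this sequence and then for a general one.

Replace $\ld_N$ by $\ld_N+\eps N^2$, which still satisfies \eqref{ld}, and let $Y=\sup_N\|\uu\|_{(N)}/c_N$ for the resulting norms. The equation gives
\[
\|\dt P_N\uu\|_{L^2}\les N^{\frac32}\|\uu\|_{L^2}\|P_{\ge N/2}\uu\|_{L^2}\les MN^{\frac32}c_N.
\]
Thus $[P_N\uu]\les M^{\frac12}N^{\frac34}c_N$, and $Y$ is finite.

We use \eqref{time2} with $\zz=\vv=\uu$, assuming $N_1\le N_2$ by symmetry. The last factor in \eqref{time2} is $\les(1+Y)MN_1^{-s_c}c_{N_2}$; for a general sequence, this uses \eqref{time1}. After removing the factor $(1+Y)M$, the terms with $N_2\sim N$ sum to
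\[
\les c_N\sum_{N_1\les N}N_1^{-\be}\les L_Nc_N,
\]
and the terms with $N_1\sim N_2\gg N$ sum to
\[
\les c_NN^\eta\sum_{N_1\gg N}(N_1/N)^{2\eta-2\kappa}N_1^{-s_c}\les c_N.
\]
Hence $Y\le3+CM\Lambda^{-\g}(1+Y)$. For $\Lambda$ large, independently of $\eps$ and $J$, this gives $Y\le6$. We then let $\eps\to0$.

\smallskip\noi
(ii) Now $\zz$ is the sum of the two solutions. By (i), $Y=\sup_NN^{-\kappa}\|\vv\|_{(N)}$ is finite, and the last factor in \eqref{time2} is $\les YMN_1^{-s_c}N_2^\kappa$. After removing $YM$, the regions $N_1\les N_2\sim N$, $N_2\les N_1\sim N$, and $N_1\sim N_2\gg N$ contribute
\[
N^\kappa\sum_{N_1\les N}N_1^{-\be}+N^{-s_c}\sum_{N_2\les N}N_2^{\eta+\kappa}
+N^\eta\sum_{N_1\gg N}\Big(\frac{N_1}N\Big)^{2\eta-2\kappa}N_1^{\kappa-s_c}\les L_NN^\kappa.
\]
Hence $Y\le3\sup_NN^{-\kappa}|\vv|_N+CM\Lambda^{-\g}Y$, and the claim follows.
\end{proof}

From now on $\Lambda$ is fixed by Lemma \ref{LEM:time}, and constants may depend on $M$. Put
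\[
\Theta_N=|J|^\g+|J|L_N^{\frac{1-\g}\g}.
\]
Note that $\be(1-\g)-2\rho=\be-1$. Thus Lemma \ref{LEM:bi}\,(i) and Lemma \ref{LEM:Y} with $\ld=\ld_{N_{\max}}$ give, for $r,t\in J$ and any symbol $b=b(n_1,n_2,n_3)$,
\begin{equation}
\begin{split}
&\bigg|\int_r^t\sum_{n_1+n_2+n_3=0}b\,e_{t'}(3n_1n_2n_3)\prod_{j=1}^3\ft{P_{N_j}f_j}(t',n_j)\,dt'\bigg|\\
&\hspace{3cm}\les\sup|b|\cdot N_{\min}^\eta N_{\max}^{\be-1}\Theta_{N_{\max}}\prod_{j=1}^3\|f_j\|_{(N_j)}.
\end{split}
\label{tri}
\end{equation}
The supremum is over the frequencies that occur in the sum.

\subsection{Energy estimates}

\begin{proposition}\label{PROP:diff}
Let $\vv$ be the difference of two solutions bounded by $M$ in $L^\infty(J_0;H^{s_c})$, where $J_0\subset[0,T]$ is a compact interval. Let $D(t)=\sup_NN^{-\kappa}\|P_N\vv(t)\|_{L^2}$. Then, for all $t,t_0\in J_0$ and $0<\eps<1$,
\[
D(t)\le C_{\eps,M}D(t_0)^{1-\eps}.
\]
\end{proposition}

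\begin{proof}
Let $J\subset J_0$ be a compact interval and $D_J=\sup_JD$. Let $\zz$ be the sum of the two solutions. Fix an even Lipschitz function $0\le\chi\le1$ which equals $1$ on $1\le|x|\le2$ and is supported in $\frac12\le|x|\le4$. With $g(n)=n\chi(n/N)$, we have
\[
\frac d{dt}\sum_n\chi\Big(\frac nN\Big)|\ft\vv(n)|^2=-i\sum_{n_1+n_2+n_3=0}\big(g(n_2)+g(n_3)\big)e_t(3n_1n_2n_3)\ft\zz(n_1)\ft\vv(n_2)\ft\vv(n_3).
\]
The function $g$ is odd and Lipschitz uniformly in $N$, so $|g(n_2)+g(n_3)|\les\min(|n_1|,N)$. This symbol vanishes unless $N_2\sim N$ or $N_3\sim N$, and by symmetry we assume $N_3\sim N$. By \eqref{tri} and Lemma \ref{LEM:time}, the time integral of a dyadic piece is
\[
\les N^{2\kappa}D_J^2\cdot\min(N_1,N)N_{\min}^\eta N_{\max}^{\be-1}N_1^{-s_c}(N_2/N)^\kappa\Theta_{N_{\max}}.
\]
We bound the factor after $N^{2\kappa}D_J^2$ in three cases.

\smallskip\noi
$\bullet$ {\bf Case (a):} $N_1\les N_2\sim N$. It is $\les(N_1/N)^{1-\be}\Theta_N$.

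\smallskip\noi
$\bullet$ {\bf Case (b):} $N_2\les N_1\sim N$. It is $\les(N_2/N)^{\eta+\kappa}\Theta_N$.

\smallskip\noi
$\bullet$ {\bf Case (c):} $N_1\sim N_2\gg N$. It is $\les(N/N_1)^{1+\eta-\kappa}\Theta_{N_1}\les(N/N_1)^{\frac14}\Theta_N$.

\smallskip\noi
All three bounds are summable. Therefore, for $r,t\in J$,
\[
N^{-2\kappa}\|P_N\vv(t)\|_{L^2}^2\le CD(r)^2+C\Theta_ND_J^2.
\]
We use this for $N\le R$, and the trivial bound $4M^2R^{-2\kappa}$ for $N>R$. If $|J|\le cL_R^{-(1-\g)/\g}$ with $c$ small, then $C\Theta_R\le\frac12$, and hence $D_J+R^{-\kappa}\le C(D(r)+R^{-\kappa})$. Iterating over $O(L_R^{(1-\g)/\g})$ intervals and using $\frac{1-\g}\g<1$, we arrive at
\[
D(t)\le\exp\big(CL_R^{\frac{1-\g}\g}\big)\big(D(t_0)+R^{-\kappa}\big)\le C_\eps R^{\eps\kappa}\big(D(t_0)+R^{-\kappa}\big).
\]
If $D(t_0)=0$, let $R\to\infty$. Otherwise, since $D\le2M$, we can take $R^{-\kappa}\sim D(t_0)$.
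\end{proof}

For $s>0$ and $0\ne u_0\in H^s(\T)$, define the frequency envelope
\begin{equation}
c_N^2=\sum_n\min(1,2|n|/N)^{2s+2}|\ft u_0(n)|^2.
\label{env}
\end{equation}
It satisfies $2^{-s-1}c_N\le c_{2N}\le c_N$, $\|P_{\ge N/2}u_0\|_{L^2}\le c_N$, and $\sum_NN^{2s}c_N^2\sim\|u_0\|_{H^s}^2$. The last series converges uniformly for $u_0$ in a compact subset of $H^s(\T)$.

\begin{proposition}\label{PROP:apr}
Let $\rho<\frac12$, $s\ge s_c$, and $u_0\in H^s(\T)$. There is $\tau=\tau(s,\|u_0\|_{H^{s_c}})>0$ such that, for all $R$ and $N$, the Galerkin solution with data $P_{<R}u_0$ satisfies
\begin{equation}
\sup_{0\le t\le\tau}\|P_{\ge N}\uu(t)\|_{L^2}\le2c_N.
\label{apr}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{apr} holds for all $N$ and that $\|\uu\|_{H^{s_c}}\le M$ on $[0,\tau]$, where $\tau\le1$. Use \eqref{en1} with the weight $\chi(n/N)$, where $0\le\chi\le1$ is even and Lipschitz, vanishes on $|x|\le\frac12$, and equals $1$ on $|x|\ge1$. The symbol $\sum_jn_j\chi(n_j/N)$ is $O(N_{\min})$, and it vanishes unless $N_{\min}\les N\les N_{\max}$. By \eqref{tri} and Lemma \ref{LEM:time}\,(i),
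\[
\|P_{\ge N}\uu(t)\|_{L^2}^2\le c_N^2+C\tau^\g\sum_{N_1\les N\les N_2}\Big(\frac{N_1}{N_2}\Big)^{1-\be}c_{N_2}^2\le(1+C'\tau^\g)c_N^2.
\]
This improves \eqref{apr} when $\tau$ is small in terms of $M$ and $s$.

For $s=s_c$, \eqref{apr} itself gives the $H^{s_c}$-bound with $M\sim\|u_0\|_{H^{s_c}}$. Only finitely many $N$ are relevant, so a continuity argument proves the claim in this case. With this value of $M$ available, a second continuity argument handles $s>s_c$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}

Uniqueness in $L^\infty_tH^{s_c}_x$ follows from Proposition \ref{PROP:diff}.

\medskip\noi
$\bullet$ {\bf Local well-posedness for $s>0$.} After lowering $\rho$ if necessary, we have $\rho<\frac12$ and $0<s_c\le s$. By \eqref{apr}, the Galerkin solutions are bounded in $C([0,\tau];H^s)$ and have uniformly small high-frequency tails there. Each Fourier coefficient is uniformly Lipschitz in time. A subsequence therefore converges in $C([0,\tau];H^s)$. The limit is a solution, conserves the $L^2$-norm, and satisfies \eqref{apr}.

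If $u_0^j\to u_0$ in $H^s$, the corresponding solutions have uniformly small tails by \eqref{env} and \eqref{apr}. Each of their Fourier coefficients converges uniformly by Proposition \ref{PROP:diff}. This proves continuous dependence.

\medskip\noi
$\bullet$ {\bf Global well-posedness for $s=0$ and $\rho=\frac12$.} Fix $t_0\in[0,T]$ and $f\in L^2(\T)$, and consider the Galerkin solutions on $[0,T]$ with $\uu(t_0)=P_{<R}f$. Along a subsequence, every Fourier coefficient converges uniformly. For fixed $n$, \eqref{tri} and \eqref{time1} show that the blocks $N_1\sim N_2\gg|n|$ contribute $O(N_1^{-1}L_{N_1})$ to the $n$th coefficient of the Duhamel integral, uniformly in $R$. We may therefore pass to the limit in the equation. We obtain a solution on $[0,T]$ with $\uu(t_0)=f$ and $\|\uu(t)\|_{L^2}\le\|f\|_{L^2}$.

Since $t_0$ is arbitrary, uniqueness shows that the $L^2$-norm of this solution is constant. The solution is weakly continuous, so it belongs to $C([0,T];L^2)$. If $u_0^j\to u_0$ in $L^2$, then $P_{<N}\uu^j\to P_{<N}\uu$ uniformly for each $N$, by Proposition \ref{PROP:diff}. Conservation then gives $\|P_{\ge N}\uu^j\|_{L^2}\to\|P_{\ge N}\uu\|_{L^2}$ uniformly in time. The limit is uniformly small for large $N$, so $\uu^j\to\uu$ in $C([0,T];L^2)$. This completes the proof of (i).

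\medskip\noi
$\bullet$ {\bf Global well-posedness for $s>0$ and $\rho=\frac12$.} Let $s'=\min(s,\frac12)$. We apply Proposition \ref{PROP:diff} to the global $L^2$-solution and its spatial translate by $y=N^{-1}$. Initially, $D(0)\les y^{\kappa+s'}\|u_0\|_{H^{s'}}$. Also $|e^{iny}-1|\gtrsim1$ for $N\le|n|<2N$. Hence
\[
N^{-\kappa}\|P_N\uu(t)\|_{L^2}\les N^{-(\kappa+s')(1-\eps)},\qquad0\le t\le T.
\]
For small $\eps$, this bounds $\uu$ in $L^\infty([0,T];H^{s'/2})$. Choose $\rho'<\frac12$ so close to $\frac12$ that $s_c(\rho',\g)\le\frac{s'}2$. The existence time given by Proposition \ref{PROP:apr} for $\rho'$ is then uniform along the solution. Iterating the local theory proves (ii).

\medskip\noi
$\bullet$ {\bf Nonlinear smoothing.} Let $\rho>\frac12$. By (ii), uniqueness, and finitely many applications of Theorem \ref{THM:B}, we have $\uu\in C^\g([0,T];H^s)$. Part (iii) now follows from Lemma \ref{LEM:bi}\,(ii) and Lemma \ref{LEM:Y} with $X_{t,r}=B[\Phi^w_{t,r}]$ and $\ld=1$. \qed

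\begin{remark}
The proofs of (i) and (ii) use only the symmetry of the resonance function and Lemma \ref{LEM:bi}\,(i). For the modulated Benjamin-Ono equation, the resonance function $\sum_jn_j|n_j|$ has size $N_{\min}N_{\max}$. With a $(1,\g)$-irregular modulation, the bound in Lemma~\ref{LEM:bi}\,(i) thus holds with the factor $N_{\max}^{-1}$, as it does for KdV with $\rho=\frac12$. Hence Theorem~\ref{THM:1}\,(ii) holds for that equation when $\rho\ge1$. The condition in \cite{GLLO} is $\rho>\frac52$.
\end{remark}

\section{Non-uniqueness}\label{SEC:4}

Let $\rho,\g,s$ be as in Theorem \ref{THM:2}. Choose $\rho_1\in(\rho,\frac12)$ such that $\sigma:=s_c(\rho_1,\g)$ lies in $(s,\frac12)$, and fix $s_1\in(s,\sigma)$. In this section, $\be=\frac{1-2\rho_1}\g$. Then $0<\be<\sigma<\frac12$, and
\begin{equation}
\sigma-\tfrac32-\be(1-\g)=-3\rho_1,\qquad\be-1-\be(1-\g)=-2\rho_1.
\label{exps}
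\end{equation}

The construction has one stage for each integer $k\ge k_0$. The number $k_0$ is large and will be increased finitely many times without comment. All constants are independent of $k$ and $k_0$, and $X\lea Y$ means $X\le Ck^CY$. Let $Q_k$ be the largest power of $3$ not exceeding $\log k$, and set
\begin{gather*}
N_k=8^k,\qquad t_k=\tfrac1k,\qquad I_k=[t_{k+1},t_k],\qquad T=t_{k_0},\\
q_k=Q_{\lfloor k/2\rfloor},\qquad\ell_k=2Q_k(2k+1)^2,\qquad K_k=N_k^{3/5},\qquad\delta_k=\exp(-N_k^{11/20}).
\end{gather*}
Stage $k$ takes place on $I_k$, so stages with larger $k$ come earlier in time. When $k$ is fixed, we write $N=N_k$.

\subsection{Choice of the triads}

A \emph{triad} is a triple of integers $\Dl=(a,b,c)$ with $0<a\le b$ and $c=a+b$. We put $\omega_\Dl=3abc$. Each interaction $n=n_1+n_2$ in $B[m]$ belongs to the triad $\Dl$ formed by $|n|,|n_1|,|n_2|$, and it carries the factor $m(\pm\omega_\Dl)$. A triad is \emph{isolated} if no other triad has the same value of $\omega$. Let
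\[
\cP_k=\{Q_kp:\ p\text{ prime},\ p\equiv1\ (\mathrm{mod}\ 4),\ N_k<Q_kp\le2N_k\}.
\]
The prime number theorem for the progression $1$ modulo $4$ gives $|\cP_k|\ge N_k/k^2$.

\begin{lemma}\label{LEM:iso}
\textup{(i)} The number of pairs $(a,b)\in\cP_k\times\cP_{k+1}$ for which $(a,b,a+b)$ is not isolated is $\lea N_k$.

\smallskip\noi
\textup{(ii)} For every $a\in\cP_k$, the triad $(\ell_k,a,a+\ell_k)$ is isolated.
\end{lemma}

\begin{proof}
Given a competing triad $(a',b',c')$, let $(n_1,n_2,n_3)$ be a permutation of $(a',b',-c')$, to be chosen. Then $n_1+n_2+n_3=0$ and $n_1n_2(n_1+n_2)=a'b'c'$. Write $Q=Q_k$ and $Q'=Q_{k+1}\in\{Q,3Q\}$.

\smallskip\noi
(i) Let $a=Qp$ and $b=Q'p'$, and note that $p<p'$. Suppose that $a'b'c'=ab(a+b)$. Since $a'b'c'\ge\frac12(c')^2$, we have $c'\les N^{3/2}$, and so $c'<pp'$. Hence $p$ and $p'$ divide different entries, say $n_1=ip$ and $n_2=jp'$ with $i,j\in\Z_*$. Then $ij(ip+jp')=QQ'(Qp+Q'p')$. It follows that $|ij|\le18QQ'N$ and
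\[
p(i^2j-Q^2Q')=p'(QQ'^2-ij^2).
\]
If both sides vanish, then $(i,j)=(Q,Q')$ and the two triads coincide. Otherwise, $(i,j)$ determines $p/p'$, and hence $(a,b)$. There are $\lea N$ possible pairs $(i,j)$.

\smallskip\noi
(ii) Let $a=Qp$ and $\ell=\ell_k$, and suppose that $a'b'c'=\ell a(a+\ell)$. We arrange that $n_1=ip$, $n_2=j$, and $|n_2|\le|n_3|$. Then $ij(ip+j)=Q\ell(Qp+\ell)$ and $|ip+j|\ge\frac12|i|p$, so that $i^2|j|\le4Q^2\ell\lea1$. In the identity
\[
p(i^2j-Q^2\ell)=Q\ell^2-ij^2,
\]
the right-hand side is therefore smaller than $p$ in absolute value. Both sides must vanish, which gives $(i,j)=(Q,\ell)$.
\end{proof}

\begin{lemma}\label{LEM:graph}
For $k\ge k_0$, there are non-empty sets $A_k\subset\cP_k$ and families $\cE_k$ of isolated triads $(a,b,a+b)$, with $a\in A_k$ and $b\in A_{k+1}$, with the following properties. Let $S_k$ be the set of sums $a+b$ occurring in $\cE_k$, and let $d_k(n)$ be the number of triads in $\cE_k$ that contain $n$. Then $S_k$ contains none of the numbers $\ell_j$, and
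\begin{equation}
d_k(n)\ge N_k/k^5\qquad\text{for all }n\in A_k\cup S_k.
\label{deg}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $A_{k+1}$ is given with $|A_{k+1}|\ge\frac12|\cP_{k+1}|$. Start from the triads indexed by $\cP_k\times A_{k+1}$, of which there are at least $N^2/k^4$. Remove those that are not isolated and those whose sum is some $\ell_j$. Only $O(N^{1/2})$ of the $\ell_j$ are at most $18N$, so by Lemma~\ref{LEM:iso} this removes $O(N^{3/2})$ triads.

Next, as long as some element of $\cP_k$ or some sum lies in at least one but fewer than $N/k^5$ of the remaining triads, delete these triads. Each integer is treated at most once, so at most $18N^2/k^5$ triads are deleted. At least half of the original triads survive. They form $\cE_k$, and their first entries form a set $A_k$ with $|A_k|\ge\frac12|\cP_k|$.

We can thus descend from any level to $k_0$. There are finitely many choices at each level, so K\H{o}nig's lemma provides an infinite sequence.
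\end{proof}

The triads used at stage $k$ are
\[
\cT_k=\cE_k\cup\cE_k',\qquad\text{where}\quad\cE_k'=\{(\ell_k,a,a+\ell_k):a\in A_k\}.
\]
All of them are isolated, and $|\cE_k|\les N_k^2$ and $|\cE_k'|\le N_k$. We call the elements of $A_k$, $A_k+\ell_k$, $S_k$, and $\{\ell_k\}$ the \emph{frequencies of level $k$}. They are multiples of $Q_k$. The first two sets consist of odd numbers in $(N_k,3N_k]$, and they lie in different classes modulo $4$. The last two consist of even numbers, and $S_k\subset(9N_k,18N_k]$. Consequently, all these sets, over all levels, are pairwise disjoint.

\subsection{An explicit cascade}

At stage $k$, the modes in $S_k$ will decay into the modes in $A_k$ and $A_{k+1}$. This process is seeded by the modes in $A_{k+1}$, which were created at the preceding stage. Meanwhile, the triads in $\cE_k'$ repeatedly reverse the sign of the modes in $A_k$. The coefficients of the triads can then oscillate in time, which accounts for the dependence of $s_c$ on $\g$.

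Divide $I_k$ into $J_k=\lceil N_k^\be\rceil$ equal cycles, and divide each cycle into four equal quarters. Define continuous functions $\theta_k,\phi_k$ on $[0,T]$, which vanish for $t\le t_{k+1}$ and are constant for $t\ge t_k$, as follows.
\begin{itemize}
\item On the first and third quarters of a cycle, $\phi_k$ is constant and $\theta_k$ increases linearly by $\frac\pi{4J_k}$.
\item On the second and fourth quarters, $\theta_k$ is constant and $\phi_k$ moves linearly from $0$ to $\pi$ and from $\pi$ to $0$, respectively.
\end{itemize}
Thus $\theta_k(t_k)=\frac\pi2$, $\phi_k(t_k)=0$, $|\dot\theta_k|\lea1$, and $|\dot\phi_k|\lea N_k^\be$.

Let $\nu_k=N_k^{-3-2\sigma}$, and let $\epsilon_n\in\{\pm1\}$ be signs chosen below. For $a\in A_k$, put
\[
R_a=\big(\nu_kd_k(a)\sin^2\theta_k+\nu_{k-1}d_{k-1}(a)\sin^2\theta_{k-1}\big)^{\frac12},
\]
where the second term is omitted if $k=k_0$. Then $\sum_{a\in A_k}R_a^2\les N_k^{-1-2\sigma}$. For $a\in A_k$ and $c\in S_k$, define
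\begin{align*}
y_a&=\epsilon_aR_a\cos\phi_k,&y_c&=\epsilon_c\sqrt{\nu_kd_k(c)}\cos\theta_k,\\
y_{a+\ell_k}&=\epsilon_{a+\ell_k}R_a\sin\phi_k,&y_{\ell_k}&=\Big(\ell_k^{-4}-\sin^2\phi_k\sum_{a'\in A_k}R_{a'}^2\Big)^{\frac12}.
\end{align*}
Set $y_n=0$ for all other $n>0$, and let
\[
V(t,x)=2\sum_{n>0}\sqrt n\,y_n(t)\sin(nx).
\]
Level $k$ contributes $O(N_k^{2s_1-2\sigma}+\ell_k^{-2})$ to $\|V(t)\|_{H^{s_1}}^2$, uniformly in $t$. Hence $V\in C([0,T];H^{s_1})$, with norm at most $1$. Moreover,
\begin{equation}
\ft V(0,n)=0\ \text{ for odd }n,\qquad|\ft V(t_k,a)|\ge\nu_k^{\frac12}\ge N_k^{-2}\ \text{ for }a\in A_k.
\label{odd}
\end{equation}

For $t\in I_k$, we attach coefficients to the triads by
\begin{align*}
h_\Dl&=-\epsilon_a\epsilon_b\epsilon_c\frac{\dot\theta_k\cos\phi_k}{\sqrt{d_k(a)d_k(c)}\,R_b}&&\text{for }\Dl=(a,b,c)\in\cE_k,\\
h_\Dl&=\epsilon_a\epsilon_{a+\ell_k}\frac{\dot\phi_k}{y_{\ell_k}}&&\text{for }\Dl=(\ell_k,a,a+\ell_k)\in\cE_k',
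\end{align*}
and we set $m_\Dl=h_\Dl/(2\sqrt{\omega_\Dl/3})$. We ignore the endpoints of the quarters, where these functions jump.

\begin{lemma}\label{LEM:casc}
\textup{(i)} Let $t\in I_k$, and let $m$ satisfy $m(\pm\omega_\Dl)=m_\Dl(t)$ for $\Dl\in\cT_k$. Then the triads in $\cT_k$ contribute exactly $\dt V$ to $B[m](V,V)$.

\smallskip\noi
\textup{(ii)} We have $|m_\Dl|\lea N_k^{\sigma-\frac32}$ for $\Dl\in\cE_k$ and $|m_\Dl|\lea N_k^{\be-1}$ for $\Dl\in\cE_k'$. For $r<t$ in $I_k$ and $\Dl\in\cT_k$,
\begin{equation}
\bigg|\int_r^tm_\Dl(t')\,dt'\bigg|\lea\omega_\Dl^{-\rho_1}(t-r)^\g.
\label{osc}
\end{equation}
\textup{(iii)} The signs can be chosen so that, for all $k\ge k_0$, $t\in I_k$, and $z\in\R$,
\[
G_k(t,z):=2\sum_{\Dl\in\cT_k}m_\Dl(t)\cos(\omega_\Dl z)\in[-1,1].
\]
\end{lemma}

\begin{proof}
We drop the index $k$ from $\theta,\phi,\nu,d,\ell$. On $I_k$, we have $\theta_{k-1}=\phi_{k+1}=0$ and $\theta_{k+1}=\frac\pi2$. Hence, for $a\in A_k$ and $b\in A_{k+1}$,
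\[
R_a=\sqrt{\nu d(a)}\sin\theta,\qquad y_b=\epsilon_bR_b,\qquad R_b^2=\nu_{k+1}d_{k+1}(b)+\nu d(b)\sin^2\theta.
\]
The modes that do not occur in $\cT_k$ are constant on $I_k$.

\smallskip\noi
(i) We have $\ft V(\pm n)=\mp i\sqrt n\,y_n$ for $n>0$. In the variables $y_n$, a triad $(n,n',n'')\in\cT_k$ therefore contributes
\[
-h_\Dl y_{n'}y_{n''},\qquad-h_\Dl y_ny_{n''},\qquad h_\Dl y_ny_{n'}
\]
to the modes $n$, $n'$, and $n''$, respectively.

On a first or third quarter, $\cos\phi=\pm1$ is constant and only $\cE_k$ is active. The three contributions of $(a,b,c)$ are
\[
\epsilon_a\sqrt{\frac\nu{d(a)}}\,\dot\theta\cos\theta\cos\phi,\qquad
\epsilon_b\frac{\nu\dot\theta\sin\theta\cos\theta}{R_b},\qquad
-\epsilon_c\sqrt{\frac\nu{d(c)}}\,\dot\theta\sin\theta.
\]
Multiplying by $d(a)$, $d(b)$, and $d(c)$, we obtain $\dot y_a$, $\dot y_b$, and $\dot y_c$. The remaining modes are constant.

On a second or fourth quarter, $\theta$ is constant and only $\cE_k'$ is active. The three contributions of $(\ell,a,a+\ell)$ are
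\[
-y_\ell^{-1}R_a^2\dot\phi\sin\phi\cos\phi,\qquad-\epsilon_aR_a\dot\phi\sin\phi,\qquad\epsilon_{a+\ell}R_a\dot\phi\cos\phi.
\]
The last two are $\dot y_a$ and $\dot y_{a+\ell}$, and the sum of the first over $a$ is $\dot y_\ell$. Again the remaining modes are constant.

\smallskip\noi
(ii) By \eqref{deg}, $R_b^{-1}\lea N^{1+\sigma}$. Also $y_\ell^{-1}=\ell^2+O(\ell^6N^{-1})$. Together with \eqref{deg}, these give $|m_\Dl|\lea\alpha_\Dl$, where $\alpha_\Dl=N^{\sigma-3/2}$ on $\cE_k$ and $\alpha_\Dl=N^{\be-1}$ on $\cE_k'$.

The integral of $\dot\theta\cos\phi$ over any interval is $O(N^{-\be})$, and $R_b^{-1}$ is monotone. Integration by parts thus gives $|\int_r^tm_\Dl|\lea\alpha_\Dl N^{-\be}$ on $\cE_k$. The same bound holds on $\cE_k'$, because
\[
\bigg|\int_r^t\frac{\dot\phi}{y_\ell}\,dt'\bigg|\le\pi\ell^2+C\ell^6N^{-1}J_k\lea1.
\]
In both cases,
\[
\bigg|\int_r^tm_\Dl\,dt'\bigg|\lea\alpha_\Dl\min(t-r,N^{-\be})\le\alpha_\Dl N^{-\be(1-\g)}(t-r)^\g.
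\]
Now \eqref{osc} follows from \eqref{exps}, since $\omega_\Dl\les N^3$ on $\cE_k$ and $\omega_\Dl\lea N^2$ on $\cE_k'$.

\smallskip\noi
(iii) Take independent uniformly distributed signs. For fixed $(t,z)$, $G_k$ is a linear combination of distinct monomials of degree at most $3$ in the signs. By (ii),
\[
\mathbb E\,G_k^2\lea N^2N^{2\sigma-3}+N\cdot N^{2\be-2}\les N^{2\sigma-1}.
\]
Bonami's inequality \cite{Bon} states that $\|G\|_{L^p}\le(p-1)^{3/2}\|G\|_{L^2}$ for such polynomials and $p\ge2$. Since $\sigma<\frac12$, a large fixed $p$ gives $\mathbb P(|G_k(t,z)|>\frac12)\les N^{-20}$.

Inside each quarter, $|\dot R_b|/R_b\lea1$ and $|\dot y_\ell|/y_\ell\lea1$, so that $|m_\Dl|+|\dot m_\Dl|\le1$. Hence $G_k$ is Lipschitz in $(t,z)$ there, with constant $O(N^5)$. It is also $2\pi$-periodic in $z$. It therefore suffices to have $|G_k|\le\frac12$ on an $N^{-6}$-net in each quarter, which makes $O(N^{12})$ points in total. The probability that this fails for some $k$ is $\les\sum_{k\ge k_0}N_k^{-8}$, and so it is less than $1$.
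\end{proof}

\subsection{The averaged equation}

Fix signs as in Lemma \ref{LEM:casc}\,(iii), and let
\[
\psi(\xi)=\prod_{j\ge1}\frac{\sin(\pi\xi/j^2)}{\pi\xi/j^2}.
\]
This is the characteristic function of a sum of independent random variables, uniform on $[-\pi j^{-2},\pi j^{-2}]$, and the sum takes values in $[-6,6]$. The function $\psi$ vanishes on $\Z_*$. Each factor with $j\le|\xi|^{1/2}$ is at most $\pi^{-1}$ in absolute value, so $|\psi(\xi)|\le e^{1-|\xi|^{1/2}}$.

Let $\varphi_k$ be the probability measure with characteristic function $\psi(\xi/q_k)$. For $t\in I_k$, define the non-negative measure $\mu_t(dz)=(1+G_k(t,z))\varphi_k(dz)$, and put
\[
m_t(\xi)=\int e^{i\xi z}\mu_t(dz)=\psi\Big(\frac\xi{q_k}\Big)+\sum_{\Dl\in\cT_k}\sum_\pm m_\Dl(t)\,\psi\Big(\frac{\xi\pm\omega_\Dl}{q_k}\Big).
\]
The numbers $\omega_\Dl$ are distinct positive multiples of $q_k$. Hence $m_t(0)=1$, so $\mu_t$ is a probability measure on $[-6/q_k,6/q_k]$. Moreover, $m_t(\pm\omega_\Dl)=m_\Dl(t)$, and $m_t$ vanishes at all other non-zero multiples of $q_k$. Since the triads in $\cT_k$ are isolated, we obtain the following decoupling property on $I_k$:
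\begin{equation}
\text{if an entry of a triad $\Dl\notin\cT_k$ is divisible by $q_k$, then $m_t(\pm\omega_\Dl)=0$.}
\label{dec}
\end{equation}

We also need three estimates. For $r<t$ in $I_k$,
\begin{align}
\|m_t\|_{1/2}&\le N_k^{1/2},\label{m1}\\
\Big\|\int_r^tm_{t'}\,dt'\Big\|_\rho&\les q_k(t-r)+k^{-2}(t-r)^\g,\label{m2}\\
|m_t(\xi)|&\les e^{-|\xi/q_k|^{1/2}}\qquad\text{for }|\xi|\le6K_k^3.\label{m3}
\end{align}
To see the first two, write $q=q_k$ and note that $\jb\xi\les q\jb{qj}\jb{\xi/q-j}$. For $0<\rho'\le1$ and any coefficients $b_j$, it follows that
\[
\Big\|\sum_{j\in\Z}b_j\psi(\cdot/q-j)\Big\|_{\rho'}\les q\sup_j\jb{qj}^{\rho'}|b_j|.
\]
Then \eqref{m1} follows from $\omega_\Dl^{1/2}|m_\Dl|\lea N^\sigma$. The bound \eqref{m2} follows from \eqref{osc}, since $\rho<\rho_1$ and $\omega_\Dl\ge6N^2$. Finally, if $|\xi|\le6K_k^3=6N^{9/5}$, then $|\xi\pm\omega_\Dl|\ge N^2$. The sum over $\Dl$ is then $O(N^2e^{-N/\sqrt q})$, which proves \eqref{m3}.

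Since $w$ has to be continuous at $t=0$, the measures $\mu_t$ shrink to a point, and the interactions among low frequencies cannot be switched off. The next lemma corrects $V$ for these interactions.

\begin{lemma}\label{LEM:U}
There is $U\in C([0,T];H^{s_1})$, of norm at most $2$ and Lipschitz on each $I_k$, such that $U-V$ has only even frequencies and
\[
\|\dt U-B[m_t](U,U)\|_{H^{s_1}}\le\delta_k\qquad\text{a.e.\ on }I_k.
\]
\end{lemma}

\begin{proof}
Let $F_k$ be the set of even integers in $[-K_k,K_k]$ that are not divisible by $q_k$. These sets increase with $k$. Let $\Pi_k$ and $\Pi_k'$ be the Fourier projections onto $F_k$ and $q_k\Z$.

Frequencies of level $j\ge\lfloor k/2\rfloor$ are divisible by $q_k$. At a lower level $j$, only $S_j$ and $\ell_j$ are excited during $I_k$. These frequencies are even and at most $18N_k^{1/2}\le K_k$. Hence $V=\Pi_kV+\Pi_k'V$ on $I_k$.

Starting from $Z(T)=0$, we solve backward in time the finite-dimensional ODEs
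\[
\dt Z=\Pi_kB[m_t](U^\flat,U^\flat),\qquad U^\flat=\Pi_kV+Z,\qquad t\in I_k.
\]
Then $Z=\Pi_kZ$ on $I_k$, and $Z$ is real-valued because $m_t$ is real and even. Only the values of $m_t$ on $|\xi|\le6K_k^3$ enter $B[m_t](U^\flat,U^\flat)$. By \eqref{m3} and Lemma \ref{LEM:bi}\,(ii) with $\rho=\frac12$,
\[
\|\dt Z\|_{H^{s_1}}\les q_k(1+\|Z\|_{H^{s_1}})^2.
\]
The sum $\sum_{k\ge k_0}q_k|I_k|$ is small. Hence $Z$ exists on $(0,T]$, satisfies $\|Z\|_{H^{s_1}}\le1$, and has a limit in $H^{s_1}$ as $t\to0$.

Put $U=V+Z$, so that $U=U^\flat+\Pi_k'V$ on $I_k$. All entries of the triads in $\cT_k$ are divisible by $q_k$. Thus \eqref{dec} and Lemma \ref{LEM:casc}\,(i) give
\[
B[m_t](\Pi_k'V,\Pi_k'V)=\dt V,\qquad B[m_t](U^\flat,\Pi_k'V)=0,\qquad\Pi_k'B[m_t](U^\flat,U^\flat)=0.
\]
Also, $B[m_t](U^\flat,U^\flat)$ has only even frequencies. It follows that $B[m_t](U,U)-\dt U$ is the part of $B[m_t](U^\flat,U^\flat)$ with $|n|>K_k$. In this part, $K_k^2\le3|nn_1n_2|\le6K_k^3$. By \eqref{m3} and Lemma \ref{LEM:bi}\,(ii), its norm is $\les K_k^{3/2}e^{-K_k/\sqrt{q_k}}$, which is much smaller than $\delta_k$.
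\end{proof}

\subsection{Construction of the modulation}

We now realize the measures $\mu_t$ by a continuous path, with an error that is small in the irregularity norm. Fix a $(2,\g)$-irregular function $W$ on $[0,1]$ with $W(0)=0$ and $W(1)=1$. To obtain one, take a fractional Brownian path with a small Hurst index, interpolate Theorem \ref{THM:A} with the bound $|\Phi_{t,r}|\le t-r$, and divide the path by its value at time $1$.

\begin{lemma}\label{LEM:chat}
Let $I$ be a compact interval of length at most $1$. For $t\in I$, let $m_t$ be the characteristic function of a probability measure on $[-A,A]$. Suppose that $t\mapsto m_t$ is bounded and piecewise Lipschitz for the norm $\|\cdot\|_2$. Then, for every $\eps>0$, there is $w\in C(I)$ which vanishes at the endpoints of $I$ and satisfies $|w|\le C_WA$ and
\[
\Big\|\Phi^w_{t,r}-\int_r^tm_{t'}\,dt'\Big\|_1\le\eps(t-r)^\g\qquad\text{for all $r<t$ in $I$}.
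\]
\end{lemma}

\begin{proof}
We approximate $m_t$ uniformly by a step function and treat the finitely many steps separately, with a smaller $\eps$. We may thus assume that $m_t=m$ is constant in time.

Let $0<\zeta\le\min(A,1)$. By discretizing the measure, we find finitely many points $z_j\in[-A,A]$ and weights $p_j>0$ with $\sum p_j=1$ such that $|\sum_jp_je^{i\xi z_j}-m(\xi)|\le\zeta^3|\xi|$. Put
\[
\widetilde m(\xi)=\sum_jp_je^{i\xi z_j}\Phi^W_{1,0}(\zeta\xi).
\]
Since $|\Phi^W_{1,0}(\zeta\xi)|\les\zeta^{-2}\jb\xi^{-2}$ and $|\Phi^W_{1,0}(\zeta\xi)-1|\les\zeta|\xi|$, we have $\|\widetilde m-m\|_1\les\zeta(1+\|m\|_2)$. Fix $\zeta$ so that $\|\widetilde m-m\|_1\le\frac\eps4$.

Next we build a loop $\Gamma:[0,1]\to\R$ based at $0$. It runs through each path $z_j+\zeta W$, linearly reparametrized to last a time $(1-\delta)p_j$. The gaps between these paths, including those from and to $0$, are bridged by paths of the form $z+\zeta'W$ with $\zeta'\ne0$. The bridges last a total time $\delta$. Then $|\Gamma|\le C_WA$, and $\Gamma$ is $(2,\g)$-irregular as a finite concatenation of such paths. Moreover, $\|\Phi^\Gamma_{1,0}-\widetilde m\|_1=O(\delta)$ as $\delta\to0$. Fix $\delta$ so that $\|\Phi^\Gamma_{1,0}-m\|_1\le\frac\eps2$.

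Finally, let $w$ run through $\Gamma$ exactly $n$ times on $I$, with period $h=|I|/n$. The complete periods in $[r,t]$ contribute an error of at most $\frac\eps2(t-r)$. At most two pieces remain, each of length $l\le\min(h,t-r)$. Each contributes at most
\[
C_\Gamma h(l/h)^\g+l\|m\|_1\le(C_\Gamma+\|m\|_1)h^{1-\g}(t-r)^\g.
\]
It remains to take $n$ large.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}

Define $w$ on each $I_k$ by Lemma \ref{LEM:chat}, with $A=6/q_k$ and $\eps=\eps_k:=\delta_k/N_k$, and set $w(0)=0$. Since $q_k\to\infty$, $w$ is continuous on $[0,T]$. On $I_k$, we have $q_k\le\log\frac1t$. Summing \eqref{m2} over $k$, we get
\[
\|\Phi^w_{t,r}\|_\rho\les\int_r^t\log\frac1{t'}\,dt'+\sum_k(k^{-2}+\eps_k)(t-r)^\g\les(t-r)^\g
\]
for $0\le r<t\le T$. Thus $w$ is $(\rho,\g)$-irregular on $[0,T]$.

On each interval $[t_j,T]$, $w$ is even $(1,\g)$-irregular. By Theorem \ref{THM:1}, there is a solution $\uu^j\in C^\g([t_j,T];H^{s_1})$ of \eqref{mild} with $\uu^j(t_j)=U(t_j)$, and its $L^2$-norm is constant. We claim that
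\begin{equation}
\sup_{t\in I_k}\|\uu^j(t)-U(t)\|_{H^{s_1}}\le\delta_k^{1/2},\qquad k_0\le k<j.
\label{shadow}
\end{equation}

We argue by downward induction on $k$. At time $t_{k+1}$, the difference is at most $\delta_{k+1}^{1/2}\le\delta_k$. Let $J\subset I_k$ be the maximal interval starting at $t_{k+1}$ on which it is at most $1$. For $r<t$ in $J$, write
\[
\uu^j(t)-\uu^j(r)=\int_r^tB[m_{t'}](\uu^j,\uu^j)\,dt'+E_{t,r}.
\]
We apply Lemma \ref{LEM:bi}\,(ii) with $\rho=\frac12$, and Lemma \ref{LEM:Y} with $\ld=1$ and $X_{t,r}=B[\Phi^w_{t,r}-\int_r^tm_{t'}dt']$. This gives
\[
\|E_{t,r}\|_{H^{s_1}}\les\eps_k(t-r)^\g(1+[\uu^j]),
\]
where $[\uu^j]<\infty$ is taken on $J$ with values in $H^{s_1}$. Together with \eqref{m1}, we obtain $[\uu^j]\les N_k^{1/2}+\eps_k[\uu^j]$. Hence $[\uu^j]\les N_k^{1/2}$ and $\|E_{t,r}\|_{H^{s_1}}\le\delta_k$. By Lemma \ref{LEM:U} and \eqref{m1},
\[
\|\uu^j(t)-U(t)\|_{H^{s_1}}\le3\delta_k+CN_k^{1/2}\int_{t_{k+1}}^t\|\uu^j-U\|_{H^{s_1}}\,dt',\qquad t\in J.
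\]
Gronwall's inequality bounds the left-hand side by $3\delta_k\exp(CN_k^{1/2})\le\delta_k^{1/2}<1$. Therefore $J=I_k$, and \eqref{shadow} follows.

The functions $\uu^j$ are bounded in $H^{s_1}$, and each of their Fourier coefficients is uniformly Lipschitz in time. Since $s_1>s\ge0$, a subsequence converges in $C([t_k,T];H^s)$ for every $k$. The limit $\uu$ satisfies \eqref{mild} on $(0,T]$, has constant $L^2$-norm, and obeys \eqref{shadow} in $H^s$. In particular, $\uu(t)\to u_0:=U(0)$ in $H^s$ as $t\to0$. Hence $u(t)=e^{-w(t)\dx^3}\uu(t)$ is a solution of \eqref{kdv} in $C([0,T];H^s)$. We continue $w$ beyond $T$ by successive translates of $W$, and we continue $u$ to $\R_+$ by Theorem \ref{THM:1}\,(ii).

By \eqref{odd} and Lemma \ref{LEM:U}, $u_0$ has only even frequencies. Thus $\widetilde u(t,x)=u(t,x+\pi)$ is also a solution with initial data $u_0$, and it also conserves the $L^2$-norm. On the other hand, every $a\in A_k$ is odd, so
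\[
|\ft u(t_k,a)-\ft{\widetilde u}(t_k,a)|=2|\ft\uu(t_k,a)|\ge2\big(N_k^{-2}-\delta_k^{1/2}\big)>0.
\]
Hence $u(t_k)\ne\widetilde u(t_k)$ for every $k\ge k_0$. Since $t_k\to0$, this proves Theorem \ref{THM:2}. \qed

\end{document}
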